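\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\title{A Short Proof of the Compilability Thresholds of 2-CNF to OBDD}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Compilability Thresholds of 2-CNF to OBDD}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational complexity and cryptography}
\keywords{Knowledge compilation, OBDD, random 2-CNF, sprinkling}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\obddSize}{\textup{OBDD-size}}

\begin{document}

\maketitle

\begin{abstract}
De Colnet, Laarman and Lee showed that a random 2-CNF with $n$ variables and $\delta n$ clauses has, with high probability, an OBDD of polynomial size when $\delta<1/2$ or $\delta>1$, and only OBDDs of size $\exp(n^{\Omega(1)})$ when $1/2<\delta<1$. We give a short proof of this theorem. For $\delta>1/2$, a small OBDD would divide the models of the formula into few groups, each of which fixes linearly many variables. A small linear number of additional random clauses would eliminate all the groups, and for $\delta<1$ this contradicts the satisfiability threshold. The argument also raises the lower bound from $2^{\Omega(n^{1/3})}$ to $2^{\Omega(n)}$, which is optimal up to the constant in the exponent.
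\end{abstract}

\section{Introduction}

Ordered binary decision diagrams (OBDDs) are one of the standard target languages of knowledge compilation~\cite{DarwicheM02}. Compiling a formula is only possible in practice if its \emph{OBDD-size}, the number of nodes of a smallest equivalent OBDD, is moderate. Even 2-CNF formulas can have exponential OBDD-size. For monotone 2-CNFs, lower bounds can be read off the primal graph~\cite{BovaCMS14,Razgon14}. Once negations are allowed the graph no longer suffices, since a formula with a highly connected graph may have few models or none. Sparse random 2-CNFs display both effects, and de Colnet, Laarman and Lee~\cite{CLL26} found the clause densities at which each takes over.

\subparagraph*{Contributions.}
We give a simpler proof of their result, in the following sharper form. Here $\calF_2(n,m)$ is the uniform distribution on 2-CNFs with $m$ distinct clauses over $n$ variables, and \emph{w.h.p.}\ means with probability tending to $1$ as $n\to\infty$.

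\begin{theorem}[Compilability thresholds]\label{thm:main}
Fix $\delta\geq 0$ and let $F\sim\calF_2(n,\delta n)$.
\begin{enumerate}[(I)]
\item If $\delta<1/2$, then w.h.p.\ $\obddSize(F)\leq 2n^2+2$.
\item If $1/2<\delta<1$, then w.h.p.\ $\obddSize(F)\geq e^{\eta n}$, for a constant $\eta=\eta(\delta)>0$.
\item If $\delta>1$, then w.h.p.\ $\obddSize(F)=1$.
\end{enumerate}
\end{theorem}

In~\cite[Theorem 1]{CLL26} the bounds in (I) and (II) are $n^c$ and $\exp(n^d)$ for some $c,d>0$. Theorem~\ref{thm:main} gives them with $c=3$ and any $d<1$. The difficult part is (II). We prove it by applying one union bound twice, first to the last $\varepsilon n$ clauses of $F$ and then to $\varepsilon n$ clauses added to $F$. Two classical facts are used without proof in this part: a random 2-CNF of density below $1$ is satisfiable, and a random graph of density above $1/2$ has a path of linear length. Two statements carry a $(\star)$ and are proved in the appendix. One is a routine change of model, and the other is an extension that Theorem~\ref{thm:main} does not need.

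\subparagraph*{Related work.}
Phase transitions in compilation were observed experimentally in~\cite{GuptaRM20}. The only earlier proof of the thresholds that we know is the one in~\cite{CLL26}. It obtains a large matching from the linear treewidth of random graphs~\cite{LeeLO12} by way of maximum matching width~\cite{Vatshelle12}. It then switches to clauses drawn with replacement and shows that the matching meets the first $n^{1/3}$ clauses often. A theorem on fixing $o(\sqrt n)$ variables of a random formula (see~\cite{BasseOS25}) is used to show that most models of these clauses extend to $F$, and a fooling set is extracted from the models that do. None of these steps is needed here. In particular, we never show that any given partial assignment extends to a model.

Our ingredients have the following origins. Exposing a random structure in two rounds is the classical \emph{sprinkling} method. Lemma~\ref{lem:cuts} follows a counting argument of Luczak and McDiarmid~\cite{LuczakM01}, in the version for vertex separators due to Do, Erde and Kang~\cite{DoEK22}, with a path in place of their bounded-degree tree. The observation behind Lemma~\ref{lem:cover}, that the models passing through one node fix a literal in every clause across the cut, underlies the lower bounds for monotone 2-CNFs of Razgon~\cite{Razgon14} and of Bova, Capelli, Mengel and Slivovsky~\cite{BovaCMS14}. That frozen variables make a formula vulnerable to new random clauses is a familiar idea in random satisfiability~\cite{BollobasBCKW01,MonassonZKST99}. The step that we believe to be new is to apply this idea to all the nodes at a cut simultaneously, which turns the satisfiability threshold itself into a size lower bound.

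\section{Classical Thresholds for CNF and Graphs}

Let $X_n=\{x_1,\dots,x_n\}$. A \emph{literal} is a variable or its negation. Throughout, a \emph{clause} is a disjunction of two literals on distinct variables of $X_n$, so there are $N=4\binom n2\leq 2n^2$ clauses. We view a 2-CNF as a set of clauses. Its \emph{models} are the assignments to $X_n$ that satisfy all of them. For disjoint $U,V\subseteq X_n$, a clause \emph{joins} $U$ and $V$ if it has one variable in each. Numbers of clauses and edges such as $\delta n$ are rounded down.

\subsection{Random CNF}

We place all densities on one probability space. Draw the $N$ clauses one at a time, uniformly and without replacement, and let $F_\delta$ consist of the first $\lfloor\delta n\rfloor$ of them. Then $F_\delta\sim\calF_2(n,\delta n)$, and $F_\delta\subseteq F_{\delta'}$ whenever $\delta\leq\delta'$.

\begin{theorem}[Chv\'atal and Reed~\cite{ChvatalR92}, Goerdt~\cite{Goerdt96}]\label{thm:sat}
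For fixed $\delta<1$, w.h.p.\ $F_\delta$ is satisfiable. For fixed $\delta>1$, w.h.p.\ $F_\delta$ is unsatisfiable.
\end{theorem}

\noindent Part (II) uses only the first assertion, whose proof is a first-moment count.

\subsection{Random Graphs}

Let $\calG(n,m)$ be the uniform distribution on graphs with vertex set $X_n$ and $m$ edges.

\begin{theorem}\label{thm:graph}
Fix $\delta\geq0$ and let $G\sim\calG(n,\delta n)$.
\begin{enumerate}[(a)]
\item \textup{(Erd\H{o}s and R\'enyi~\cite{ErdosR60})} If $\delta<1/2$, then w.h.p.\ no component of $G$ has more than one cycle.
\item \textup{(Ajtai, Koml\'os and Szemer\'edi~\cite{AjtaiKS81})} If $\delta>1/2$, then there is a constant $\lambda>0$ such that w.h.p.\ $G$ contains a path with at least $\lambda n$ vertices.
\end{enumerate}
\end{theorem}

\noindent Krivelevich and Sudakov~\cite{KrivelevichS13} give a very short proof of (b) by depth-first search.

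The \emph{primal graph} $G(F)$ of a 2-CNF $F$ has vertex set $X_n$ and an edge between the two variables of each clause. Few edges of $G(F_\delta)$ come from more than one clause, which gives the following.

\begin{restatable}[$\star$]{lemma}{primalLemma}\label{lem:primal}
Both parts of Theorem~\ref{thm:graph} hold for $G=G(F_\delta)$.
\end{restatable}

\section{The Three Regimes of Compilability}

An \emph{OBDD} is a directed acyclic graph with one source, at most two sinks labeled $0$ and $1$, and an associated linear order on $X_n$. Every other node is labeled by a variable and has one outgoing edge for each of its two values. Along every path the variables strictly increase in the order. An assignment selects a path from the source to a sink, and the OBDD \emph{computes} $F$ if this is the $1$-sink exactly for the models of $F$.

\begin{definition}[OBDD-size]
For an OBDD $B$, let $|B|$ be its number of nodes, sinks included. $\obddSize(F)$ is the least $|B|$ over all OBDDs $B$, with any order, that compute $F$.
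\end{definition}

\noindent Variables that do not occur in $F$ have no effect on this number, since they can be fixed to $0$ in any OBDD for $F$. A \emph{prefix} is an initial segment of the order.

\subsection{The Easy Regimes}

\begin{proof}[Proof of Theorem~\ref{thm:main} (I)]
By Lemma~\ref{lem:primal} we may assume that each component of $G(F)$ has at most one cycle. We use the usual divide-and-conquer order. Components are listed one after another. To list a connected graph $H$, write down a \emph{pivot} $y$ and then list the components of $H-y$ recursively. If $H$ has a cycle, take $y$ on the cycle. Otherwise $H$ is a tree, and we take $y$ so that every component of $H-y$ has at most half of its vertices.

Let $L$ be a proper prefix and $x$ the first variable after it. Suppose that $y\in L$ has a neighbor $z\notin L$, and let $H$ be the graph whose pivot is $y$. Neighbors of $y$ outside $H$ are earlier pivots, so $z\in H$. Since $H$ is listed consecutively, also $x\in H$. The graphs of the recursion that contain $x$ are nested, all but possibly the first are trees, and each tree is at least twice as large as the next. At most $1+\log_2 n$ of them have two or more vertices, so there are at most $1+\log_2 n$ such variables $y$.

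If an assignment to $L$ falsifies no clause, then the function that it leaves on $X_n\setminus L$ depends only on the values of these variables $y$. Each of the $n$ proper prefixes therefore gives at most $2n$ nonzero subfunctions. One node for each of them, together with the sinks, forms an OBDD for $F$ with at most $2n^2+2$ nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (III)]
This restates the second half of Theorem~\ref{thm:sat}: w.h.p.\ $F$ has no model, and then a single $0$-sink computes it.
\end{proof}

\subsection{The Hard Regime in Outline}

Cut an OBDD for $F$ after some prefix and group the models by the node that they reach at the cut. For example, take $F=(x_1\lor x_3)\land(\neg x_2\lor x_4)$, the natural order, and the cut after $x_2$. The models with $(x_1,x_2)=(0,1)$ form one group, on which $x_3$ and $x_4$ are true. Those with $(x_1,x_2)=(1,0)$ form another, on which $x_1$ and $\neg x_2$ are true. A single new clause can eliminate a whole group: $\neg x_3\lor\neg x_4$ eliminates the first, and $\neg x_1\lor x_2$ the second.

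For $\delta>1/2$, every order has a cut at which each group fixes $\Omega(n)$ literals (Section~\ref{sec:cover}). A random clause then eliminates a given group with constant probability, so $\varepsilon n$ random clauses eliminate all groups unless there are exponentially many. But if $\delta+\varepsilon<1$, some model has to survive (Section~\ref{sec:bound}). The only probabilistic estimate needed for these two steps is given in Section~\ref{sec:sprinkling}.

\section{Random 2-CNF with Additional Clauses}\label{sec:sprinkling}

\begin{lemma}[Sprinkling]\label{lem:sprinkling}
Fix $\delta\geq0$ and $a,\varepsilon>0$. Let $\calK$ be a family, determined by $F_\delta$, of at most $e^{a\varepsilon n/3}$ sets of clauses, each of size at least $an^2$. Then w.h.p.\ $F_{\delta+\varepsilon}$ contains a clause from every set in $\calK$.
\end{lemma}
\begin{proof}
Condition on $F_\delta$ and let $K\in\calK$. As long as no clause of $K$ has been drawn, the next clause lies in $K$ with probability at least $|K|/N\geq a/2$. At least $\varepsilon n-1$ draws lead from $F_\delta$ to $F_{\delta+\varepsilon}$. Hence the probability that some $K$ is missed is at most $e^{a\varepsilon n/3}\,e^{-a(\varepsilon n-1)/2}=o(1)$.
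\end{proof}

\noindent When we define $\calK$ only for some outcomes of $F_\delta$, it is understood to be empty for the others.

\section{From Small OBDDs to Small Covers}\label{sec:cover}

\begin{definition}[Cover]
A \emph{term} is a set of literals on distinct variables. An assignment satisfies a term if it makes all its literals true. A \emph{cover} of $F$ is a family of terms such that every model of $F$ satisfies at least one of them.
\end{definition}

\noindent The terms of a cover need not imply $F$. We first read a cover off an OBDD, and then show that the cut can be chosen to make its terms long.

\begin{lemma}\label{lem:cover}
Let $B$ be an OBDD computing a 2-CNF $F$, and let $L$ be a prefix of its order. Then $F$ has a cover with at most $|B|$ terms, each of which contains a literal of every clause of $F$ that joins $L$ and $X_n\setminus L$.
\end{lemma}
\begin{proof}
Group the models of $F$ by the first node $v$ on their path that is not labeled by a variable of $L$ (possibly $v$ is a sink). For each nonempty group, let $T_v$ be the set of literals that are true in all its members. These terms form a cover.

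Let $\ell\lor\ell'$ be a clause of $F$ with the variable of $\ell$ in $L$ and that of $\ell'$ outside $L$. If neither literal is in $T_v$, then the group of $v$ contains a model $\alpha$ that falsifies $\ell$ and a model $\alpha'$ that falsifies $\ell'$. Consider the assignment that agrees with $\alpha$ on $L$ and with $\alpha'$ elsewhere. It follows $\alpha$ to $v$ and then follows $\alpha'$ to the $1$-sink, yet it falsifies $\ell\lor\ell'$. This is a contradiction.
\end{proof}

Call a partition $(W_1,W_2)$ of a set $W$ \emph{balanced} if $|W_1|,|W_2|\geq|W|/3$.

\begin{lemma}\label{lem:cuts}
Fix $\delta>1/2$. There is a constant $\gamma>0$ such that w.h.p.\ some $W\subseteq X_n$ with $|W|\geq2$ has the following property. For every balanced partition $(W_1,W_2)$ of $W$, every set that contains a variable of each clause of $F_\delta$ joining $W_1$ and $W_2$ has more than $\gamma n$ elements.
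\end{lemma}
\begin{proof}
Choose $\varepsilon>0$ with $\delta-\varepsilon>1/2$. By Lemma~\ref{lem:primal} there is a constant $\beta\in(0,1)$ such that w.h.p.\ $G(F_{\delta-\varepsilon})$ contains a path with at least $6\beta n$ vertices. Fix such a path $P$, depending only on $F_{\delta-\varepsilon}$, and let $W$ be its vertex set. Choose $\gamma\in(0,\beta]$ so small that $\gamma\ln(2e/\gamma)<\beta^2\varepsilon/3$.

A \emph{split} is a partition $(U,S,V)$ of $W$ such that $|S|\leq\gamma n$, both $U$ and $V$ have at least $\beta n$ elements, and no edge of $P$ runs between $U$ and $V$. There are at most $\sum_{i\leq\gamma n}\binom ni\leq(e/\gamma)^{\gamma n}$ choices for $S$. Removing $S$ breaks $P$ into at most $\gamma n+1$ subpaths, and each of them lies entirely in $U$ or entirely in $V$. So, for large $n$, the number of splits is at most
\[
(e/\gamma)^{\gamma n}\,2^{\gamma n+1}\leq e^{\beta^2\varepsilon n/3}.
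\]
For each split, at least $\beta^2n^2$ of the $N$ clauses join $U$ and $V$. Apply Lemma~\ref{lem:sprinkling} at density $\delta-\varepsilon$ with $a=\beta^2$. It shows that w.h.p., for every split, some clause of $F_\delta$ joins $U$ and $V$.

Now let $(W_1,W_2)$ be balanced, and suppose that a set $S$ with $|S|\leq\gamma n$ contains a variable of each clause of $F_\delta$ joining $W_1$ and $W_2$. We may assume $S\subseteq W$. The sets $U=W_1\setminus S$ and $V=W_2\setminus S$ each have at least $2\beta n-\gamma n\geq\beta n$ elements. No clause of $F_\delta$ joins them, so no edge of $P$ runs between them. Thus $(U,S,V)$ is a split whose sides are not joined, a contradiction.
\end{proof}

\section{From Satisfiability to the Lower Bound}\label{sec:bound}

Below the satisfiability threshold, a cover by long terms must be exponentially large.

\begin{lemma}\label{lem:large}
Fix $0\leq\delta<1$ and $\gamma>0$. There is a constant $\eta>0$ such that w.h.p.\ every cover of $F_\delta$ whose terms all have at least $\gamma n$ literals consists of more than $e^{\eta n}$ terms.
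\end{lemma}
\begin{proof}
Choose $\varepsilon>0$ with $\delta+\varepsilon<1$, and put $a=\gamma^2/3$ and $\eta=a\varepsilon/3$. Let $E$ be the event that $F_\delta$ has such a cover with at most $e^{\eta n}$ terms. When $E$ occurs, fix one, depending only on $F_\delta$. For each of its terms $T$ let
\[
K_T=\{\neg\ell\lor\neg\ell' \;:\; \ell,\ell'\in T,\ \ell\neq\ell'\}.
\]
For large $n$ we have $|K_T|=\binom{|T|}{2}\geq an^2$. By Lemma~\ref{lem:sprinkling}, the probability that $E$ occurs and $F_{\delta+\varepsilon}$ misses some $K_T$ is $o(1)$.

If $E$ occurs and $F_{\delta+\varepsilon}$ contains a clause from every $K_T$, then $F_{\delta+\varepsilon}$ is unsatisfiable. Indeed, any model of it would be a model of $F_\delta$, so it would satisfy some term $T$ and falsify every clause of $K_T$. By Theorem~\ref{thm:sat},
\[
\Pr[E]\leq\Pr[F_{\delta+\varepsilon}\text{ is unsatisfiable}]+o(1)=o(1).\qedhere
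\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (II)]
Take $\gamma$ from Lemma~\ref{lem:cuts} and then $\eta$ from Lemma~\ref{lem:large}. W.h.p.\ $F=F_\delta$ satisfies the conclusions of both lemmas, the first with some set $W$. Let $B$ be any OBDD for $F$, and let $L$ be a prefix of its order that contains exactly $\lfloor|W|/2\rfloor$ variables of $W$. The partition $(W\cap L,W\setminus L)$ is balanced. Lemma~\ref{lem:cover} gives a cover of $F$ with at most $|B|$ terms, each containing a literal of every clause of $F$ that joins these two parts. By Lemma~\ref{lem:cuts}, each term has more than $\gamma n$ literals. By Lemma~\ref{lem:large}, $|B|>e^{\eta n}$.
\end{proof}

\section{Discussion and Open Questions}

Every function of $n$ variables has an OBDD with at most $2^n+1$ nodes. Hence for $1/2<\delta<1$ the OBDD-size is $2^{\Theta(n)}$ w.h.p. We have not optimized $\eta(\delta)$, and it would be interesting to know how the best exponent behaves as $\delta$ approaches $1/2$ or $1$.

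OBDDs enter the lower bound only through Lemma~\ref{lem:cover}, so the target language is easy to change. A \emph{DNNF circuit}~\cite{Darwiche01} is built from literals and constants with $\land$- and $\lor$-gates, where the subcircuits entering each $\land$-gate have pairwise disjoint variables. An extension of the thresholds to \emph{structured} DNNF is proposed as future work in~\cite{CLL26}. Replacing Lemma~\ref{lem:cover} by a known rectangle cover theorem gives the lower bound even without structure.

\begin{restatable}[$\star$]{corollary}{dnnfCorollary}\label{cor:dnnf}
Fix $1/2<\delta<1$. W.h.p.\ every DNNF circuit computing $F_\delta$ has size $2^{\Omega(n)}$.
\end{restatable}

\noindent An OBDD translates into a structured DNNF circuit of linear size, so both DNNF and structured DNNF have the thresholds $1/2$ and $1$.

Changing the source language seems harder. If a clause with three literals crosses the cut, a group of models need only satisfy the part of the clause on one side, and this may fix no variable. Our argument therefore does not settle the case of random $3$-CNF.

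\section{Appendix -- Deferred Proofs}

\primalLemma*
\begin{proof}
Let $m=\lfloor\delta n\rfloor$, and let $M\leq m$ be the number of edges of $G(F_\delta)$. The number of $m$-clause formulas with a given primal graph depends only on the number of edges of that graph. So, conditioned on $M$, we have $G(F_\delta)\sim\calG(n,M)$.

For (a), adding $m-M$ uniformly random new edges gives a supergraph with distribution $\calG(n,m)$, and the property in (a) passes to subgraphs.

For (b), fix $\delta'\in(1/2,\delta)$. The difference $m-M$ is at most the number of pairs of clauses of $F_\delta$ on the same two variables, whose expectation is $\binom m2\frac{3}{N-1}=O(1)$. By Markov's inequality, w.h.p.\ $M\geq\delta' n$. In that case $\lfloor\delta'n\rfloor$ uniformly chosen edges of $G(F_\delta)$ form a subgraph with distribution $\calG(n,\delta'n)$, to which Theorem~\ref{thm:graph}\,(b) applies.
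\end{proof}

\dnnfCorollary*
\begin{proof}
We use two known facts. First, existentially quantifying variables does not increase DNNF size~\cite{Darwiche01}. Second, if a DNNF circuit of size $s$ has variable set $W$ with $|W|\geq2$, then its set of satisfying assignments is a union of $O(s)$ \emph{balanced rectangles}~\cite{BovaCMS16}. These are sets $R_1\times R_2$ with $R_i\subseteq\{0,1\}^{W_i}$, where $(W_1,W_2)$ is a balanced partition of $W$ that may depend on the rectangle.

Take $\gamma$, $\eta$ and $W$ as in the proof of Theorem~\ref{thm:main} (II), and suppose that $F_\delta$ has a DNNF circuit of size $s$. Quantify away the variables outside $W$, and conjoin $x\lor\neg x$ for each $x\in W$ that does not occur in the circuit. This shows that the restrictions to $W$ of the models of $F_\delta$ form a union of $O(s+n)$ balanced rectangles. For each nonempty rectangle $R$, let $T_R$ be the set of literals that are true throughout $R$. These terms form a cover of $F_\delta$.

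Let $\ell\lor\ell'$ be a clause of $F_\delta$ that joins the two sides of $R$. Every member of $R$ satisfies it. If one member falsified $\ell$ and another falsified $\ell'$, then the product structure would give a member that falsifies both. So $T_R$ contains $\ell$ or $\ell'$. Lemma~\ref{lem:cuts} now gives $|T_R|>\gamma n$, and Lemma~\ref{lem:large} shows that there are more than $e^{\eta n}$ rectangles. Hence $s=2^{\Omega(n)}$.
\end{proof}

\end{document}
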